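\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mechanism}[theorem]{Mechanism}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{{\bf 1}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Optimal Truthful Super-Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Mossel and Tamuz showed that a cake can be divided among $k$ players,
  truthfully in expectation, so that everyone expects more than $1/k$ unless
  all the measures are equal. Their surplus over $1/k$ can be arbitrarily
  small, even for mutually singular measures. We determine how large a surplus
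  can be guaranteed. Let $d$ be the largest total variation distance between
  two players' measures. For $k\ge3$ and nondecreasing $g\ge 0$, a truthful
  mechanism can guarantee everyone $1/k+g(d)$ if
  $g(1)+\int_0^1g(t)t^{-2}\,dt$ is at most $1/(16k(k-1))$, and only if it is
  at most $4/(k(k-1))$. For convex $g$ the division can also be made
  envy-free. For two players the optimal guarantee is exactly $(1+d^2)/2$.

  Our mechanisms work on any measurable space, and their guarantees hold in
  every outcome. For indivisible goods the same guarantees hold in
  expectation, and in every outcome up to the value of one good.
\end{abstract}

\section{Introduction}
When the players who share a cake disagree about its worth, each of them can be
given more than her proportional part. The stronger the disagreement, the
larger this surplus can be. To exploit a disagreement, however, one has to
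learn about it from the players, who may profit by misrepresenting it. In this
paper we find how much of the surplus survives when the mechanism has to be
truthful.

\subsection{Background}
A partition among $k$ players is {\em fair} if each values her slice at $1/k$
or more, and {\em super-fair} if all these inequalities are strict. It is {\em
envy-free} if no player prefers another's slice. Dubins and Spanier~\cite{DS}
proved that super-fair partitions exist whenever the players' non-atomic
measures are not all equal. Elton, Hill and Kertz~\cite{EHK} and
Hill~\cite{Hill} gave sharp quantitative forms of this theorem. Hill's bound
yields a surplus of at least $d/k^2$, where $d$ is the largest total variation
distance between two of the measures, and this order cannot be improved. These
results do not consider incentives.

\subsubsection{Truthfulness}
No deterministic mechanism is both truthful and fair, as Bu, Song and
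Tao~\cite{BST} showed. We therefore use {\em truthfulness in expectation}.
Mossel and Tamuz~\cite{MT}, and independently Chen et al.~\cite{CLPP}, gave a
randomized truthful mechanism in which every slice is worth exactly $1/k$.

The main result of~\cite{MT} is a truthful mechanism on $[0,1)$ that always
gives at least $1/k$, and gives more in expectation unless $d=0$. It draws a
partition from a fixed countably supported distribution and keeps it if it is
super-fair. This gives no bound in terms of $d$. Indeed, finitely many
partitions carry all but $\eps$ of the probability, and there are mutually
singular measures that agree on all of their parts. For such measures $d=1$
and the expected surplus is at most $\eps$.

The closest later work concerns finitely many divisible goods. Freeman et
al.~\cite{FWVP} turned the wagering mechanisms of Lambert et
al.~\cite{Lambert} into truthful envy-free mechanisms. With the quadratic
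score, their surplus is governed by squared Euclidean distances, and on $n$
goods these can be of order $d^2/n$. Cole, Gkatzelis and Goel~\cite{CGG} gave
a two-player mechanism that beats $1/2$ for very different measures. It
discards some of the cake, and gives no surplus when the measures are close.
Guo and Conitzer~\cite{GC} and Cheung~\cite{Cheung} studied the total welfare
of two players. We know of no earlier truthful mechanism whose surplus is
bounded below by a function of $d$ and $k$ that is positive for all $d>0$.

\subsection{Our Results}
\subsubsection{Non Atomic Measures}
Our main result, Theorem~\ref{thm:main}, characterizes up to a universal
constant the functions $g$ for which a truthful mechanism can give each of
$k\ge3$ players $1/k+g(d)$. The condition is
\[
  g(1)+\int_0^1\frac{g(t)}{t^2}\,dt=O(1/k^2).
\]
For example, a surplus of
\[
  \frac{d}{8k(k-1)\log^2(e/d)}
\]
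can be guaranteed, with an envy-free partition, whereas no positive multiple of
$d/\log(e/d)$ can be. So truthfulness rules out Hill's linear bound, but only
by a logarithmic factor. For any one threshold $\delta$ chosen in advance, the
loss is just a constant factor: a truthful mechanism that is always fair can
give a surplus of $\delta/(16k(k-1))$ whenever $d\ge\delta$.

Two players are different. For them the optimal surplus is exactly $d^2/2$,
for every $d$ (Theorem~\ref{thm:two}).

In all our mechanisms a truthful player receives her expected value with
certainty. In particular the partition is super-fair in every outcome, as soon
as $g(d)>0$. The impossibility results apply even to mechanisms that give their
guarantee only in expectation and may discard cake.

For $k\ge3$ we do not determine the exact constant in the condition, and we do
not know whether envy-freeness can be added for every non-convex $g$. As
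in~\cite{MT}, the players declare their entire measures, and we do not give
finite query protocols.

\subsubsection{Indivisible Goods}
A standard rounding carries our mechanisms over to indivisible goods. The
guarantees on the players' shares are kept in expectation, and in each outcome
a player falls short by at most her value for one good. The corresponding
bound on the loss in~\cite{MT} is exponential in $k$.

\section{Continuous Truthful Mechanisms}
\subsection{Existence Theorems for Super-Fair Divisions}
The cake is a measurable space $(\mathcal C,\mathfrak C)$ that carries some
non-atomic probability measure. Each player has a non-atomic probability
measure $\mu_i$ on it, and declares a non-atomic probability measure $\nu_i$.
A mechanism maps the declarations to a random partition $C_1,\ldots,C_k$. It is
{\em truthful} if, whatever the others declare, $\E[\mu_i(C_i)]$ is maximized
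by declaring $\nu_i=\mu_i$.

Write $d(\mu,\nu)=\max_E(\mu(E)-\nu(E))$ for the total variation distance.
Let $f_i$ be the density of $\nu_i$ with respect to $\bar\nu=\sum_j\nu_j$, and
put
\[
  d_{ij}=d(\nu_i,\nu_j),\qquad d=\max_{i,j}d_{ij},\qquad
  \Delta=1-\int\min_if_i\,d\bar\nu .
\]
Since $d_{ij}=1-\int\min(f_i,f_j)\,d\bar\nu$, we have $\Delta\ge d$. Equality
holds when at most two distinct measures are declared. Hill's
theorem~\cite{Hill}, which we use only for comparison, says that some partition
gives everyone $1/(k-\Delta)$, and that this is best possible in terms of
$\Delta$.

\begin{definition}
  Let $g:[0,1]\to[0,\infty)$ be nondecreasing. A mechanism {\em guarantees $g$
  in expectation} if $\E[\nu_i(C_i)]\ge1/k+g(d)$ for all declarations and all
  $i$. It {\em guarantees $g$ surely} if $\nu_i(C_i)\ge1/k+g(d)$ in every
  outcome. We write
  \[
    \|g\|=g(1)+\int_0^1\frac{g(t)}{t^2}\,dt .
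  \]
\end{definition}

Note that $\|g\|<\infty$ forces $g(0)=0$. We describe mechanisms by {\em
fractional partitions}, that is, measurable functions $x_1,\ldots,x_k\ge0$ on
$\mathcal C$ whose sum is $1$. The next lemma, proved in
Appendix~\ref{app:lottery}, turns these into random partitions.

\begin{lemma}\label{lem:lottery}
  Let $x_1,\ldots,x_k$ be a fractional partition. Suppose that the $x_j$ take
  finitely many values, or that they are all bounded away from zero. Then there
  is a random partition such that
  \begin{enumerate}
  \item $\E[\mu(C_j)]=\int x_j\,d\mu$ for every probability measure $\mu$ and
    all $j$;
  \item $\nu_i(C_j)=\int x_j\,d\nu_i$ in every outcome, for all $i$ and $j$.
  \end{enumerate}
\end{lemma}

By the first property, truthfulness can be checked on the fractional partition.
By the second, so can the sure guarantees. Observe also that adding a constant
$r$ to $x_i$ is worth exactly $r$ to player $i$, whatever her measure.
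Constants can therefore play the role of money.

\subsection{Truthful Mechanisms}
\begin{theorem}\label{thm:main}
  Let $k\ge3$ and let $g:[0,1]\to[0,\infty)$ be nondecreasing.
  \begin{enumerate}
  \item[(a)] If a truthful mechanism guarantees $g$ in expectation, then
    $\|g\|\le\frac4{k(k-1)}$.
  \item[(b)] If $\|g\|\le\frac1{16k(k-1)}$, then some truthful mechanism
    guarantees $g$ surely.
  \item[(c)] If $g$ is convex and continuous and $\|g\|\le\frac1{4k(k-1)}$,
    then there is a truthful mechanism all of whose outcomes are envy-free
    for the declared measures and satisfy $\nu_i(C_i)\ge1/k+g(\Delta)$ for all
    $i$.
  \end{enumerate}
\end{theorem}

The three parts are proved in Propositions~\ref{prop:necessary},
\ref{prop:pairs} and~\ref{prop:ef}.

\subsubsection{Limits on the surplus}
Fix non-atomic probability measures $\alpha$ and $\beta$ that live on disjoint
sets, and for $a\in[0,1]$ let $m_a=a\alpha+(1-a)\beta$. Then
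$d(m_a,m_b)=|a-b|$. Our impossibility results use only these measures, and only
the fact that the slices are disjoint. They rest on the well-known convexity of
a truthful player's utility in her type~\cite{Rochet}.

\begin{proposition}\label{prop:necessary}
  If a truthful mechanism guarantees $g$ in expectation, then
  \[
    g(1)\le\frac1{k(k-1)}\qquad\text{and}\qquad
    \int_0^\delta\frac{g(t)}{t^2}\,dt\le\frac1{(1-\delta)k(k-1)}
    \quad\text{for }0<\delta<1 .
  \]
  In particular $\|g\|\le4/(k(k-1))$.
\end{proposition}
\begin{proof}
  The declarations $(\alpha,\beta,\ldots,\beta)$ give
  $(k-1)(1/k+g(1))\le1$, which is the first bound.

  Let $b=1-\delta$ and let players $2,\ldots,k$ declare $m_b$. For
  $t,c\in[0,\delta]$, let $V_t(c)=\E[m_{b+c}(C_1)]-1/k$ when player 1 declares
  $m_{b+t}$. This is an affine function of $c$ with slope in $[-1,1]$. By
  truthfulness, $s(t):=V_t(t)=\max_uV_u(t)$. Hence $s$ is convex and Lipschitz,
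  and $V_t$ is its tangent at almost every $t$. Also $s\ge0$.

  Each of the other players expects at least $1/k+g(t)$ according to $m_b$, so
  $V_t(0)\le-(k-1)g(t)$. Therefore, for almost every $t$,
  \[
    \left(\frac{s(t)}t\right)'=\frac{ts'(t)-s(t)}{t^2}=-\frac{V_t(0)}{t^2}
    \ge(k-1)\frac{g(t)}{t^2}.
  \]
  Integrating gives $(k-1)\int_0^\delta g(t)t^{-2}\,dt\le s(\delta)/\delta$.
  Since $m_1\le m_b/b$,
  \[
    \frac1k+s(\delta)\le\frac1b\left(\frac1k+V_\delta(0)\right)\le\frac1{kb}.
  \]
  So $s(\delta)/\delta\le1/(kb)$, and the second bound follows. For the last
  claim take $\delta=1/2$ and use $\int_{1/2}^1g(t)t^{-2}\,dt\le g(1)$.
\end{proof}

\subsubsection{Super-fair division}
We let every pair of players trade on the set where they disagree, in such a
way that each of the two gains a convex function $\phi$ of their distance. This
may cost more than the trade produces. The other $k-2$ players cover the
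deficit, which does not affect their incentives because it does not depend on
their declarations. Charges of this kind are familiar from the mechanisms of
Groves~\cite{Groves}. The point here is that, by the triangle inequality, the
players can always afford them.

Assume that $\|g\|\le1/(16k(k-1))$, and set $g(t)=g(1)$ for $t>1$. For
$\rho>0$ and $t\ge0$ define
\[
  \phi_\rho(t)=
  \begin{cases}t^2/(2\rho)&t\le\rho,\\ t-\rho/2&t\ge\rho,\end{cases}
  \qquad\quad
  \phi(t)=16\int_0^\infty\phi_\rho(t)\,\frac{g(\rho)}{\rho^2}\,d\rho .
\]
Since $\int_0^\infty g(\rho)\rho^{-2}\,d\rho=\|g\|$, the function $\phi$ is
convex and continuously differentiable, and
\begin{equation}\label{eq:slope}
  0\le\phi'\le16\|g\|\le\frac1{k(k-1)} .
\end{equation}
The deficit of a pair at distance $t$ will be
\[
  \psi(t)=2\phi(t)-t\phi'(t)
  =16\int_0^\infty(t-\rho)^+\,\frac{g(\rho)}{\rho^2}\,d\rho .
\]

\begin{lemma}\label{lem:triangle}
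  If $0\le y\le x$ and $0\le z\le x+y$, then
  $\phi(x)+\phi(y)-\psi(z)\ge g(2x)$.
\end{lemma}
\begin{proof}
  Both sides vanish if $x=0$, so let $x>0$. We have
  $\phi_\rho(t)\ge(t-\rho/2)^+$ for all $t$. Hence
  $\phi_\rho(x)+\phi_\rho(y)-(z-\rho)^+\ge0$ for every $\rho$. For $\rho\ge2x$
  this expression is at least $x^2/(2\rho)$, as then $z\le\rho$. Therefore
  \[
    \phi(x)+\phi(y)-\psi(z)\ge
    16\int_{2x}^\infty\frac{x^2}{2\rho}\cdot\frac{g(2x)}{\rho^2}\,d\rho=g(2x).
    \qedhere
  \]
\end{proof}

\begin{mechanism}\label{mech:pairs}
  For $i<j$ choose a set $E_{ij}$ with $\nu_i(E_{ij})-\nu_j(E_{ij})=d_{ij}$,
  and let $E_{ji}$ be its complement. Put
  \begin{align*}
    s_i&=\sum_{j\ne i}\phi(d_{ij})
         -\frac1{k-2}\sum_{\{j,l\}\not\ni i}\psi(d_{jl}),\\
    x_i&=\frac1k+s_i+\sum_{j\ne i}\phi'(d_{ij})
         \bigl(\one_{E_{ij}}-\nu_i(E_{ij})\bigr),
  \end{align*}
  where $\{j,l\}$ ranges over unordered pairs of distinct players other than
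  $i$. Divide the cake by Lemma~\ref{lem:lottery}.
\end{mechanism}

\begin{proposition}\label{prop:pairs}
  Mechanism~\ref{mech:pairs} is well defined and truthful, and guarantees $g$
  surely.
\end{proposition}
\begin{proof}
  We have $\int x_i\,d\nu_i=1/k+s_i$, and
  \[
    s_i=\frac1{k-2}\sum_{\{j,l\}\not\ni i}
    \bigl(\phi(d_{ij})+\phi(d_{il})-\psi(d_{jl})\bigr).
  \]
  By Lemma~\ref{lem:triangle} and the triangle inequality, every term is
  nonnegative. By the triangle inequality again, some $j\ne i$ has
  $d_{ij}\ge d/2$. Each of the $k-2$ terms that involve this $j$ is at least
  $g(d)$. Hence $s_i\ge g(d)$.

  Next we check that $x$ is a fractional partition. Since $s_i\ge0$,
  inequality~\eqref{eq:slope} gives $x_i\ge0$. Each pair omits $k-2$ players, so
  \[
    \sum_is_i=\sum_{i<j}\bigl(2\phi(d_{ij})-\psi(d_{ij})\bigr)
    =\sum_{i<j}d_{ij}\phi'(d_{ij}).
  \]
  On the other hand
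  $\one_{E_{ij}}-\nu_i(E_{ij})+\one_{E_{ji}}-\nu_j(E_{ji})=-d_{ij}$ at every
  point. Thus $\sum_ix_i=1$. The $x_i$ take finitely many values, so
  Lemma~\ref{lem:lottery} applies.

  Finally, let $\mu$ be the true measure of player $i$. The terms with $\psi$
  do not depend on $\nu_i$. For each $j\ne i$ we have
  \[
    \mu(E_{ij})-\nu_i(E_{ij})=\mu(E_{ij})-\nu_j(E_{ij})-d_{ij}
    \le d(\mu,\nu_j)-d_{ij}.
  \]
  As $\phi$ is convex and nondecreasing, the pair $\{i,j\}$ contributes to
  $\int x_i\,d\mu$ at most
  \[
    \phi(d_{ij})+\phi'(d_{ij})\bigl(d(\mu,\nu_j)-d_{ij}\bigr)
    \le\phi\bigl(d(\mu,\nu_j)\bigr).
  \]
  Declaring $\nu_i=\mu$ attains this bound for all $j$ at once.
\end{proof}

The function that equals $\gamma$ on $[\delta,1]$ and $0$ elsewhere has
$\|g\|=\gamma/\delta$. This gives the threshold guarantee stated in the
introduction.

\subsubsection{Envy-free super-fair division}
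To obtain envy-freeness we hold a separate auction at each point of the cake,
with the densities as bids. The lowest bidder sells to the others, on terms
that depend only on the two lowest bids.

Let $g$ be convex, continuous and nondecreasing, and assume that
\begin{equation}\label{eq:efcond}
  \|g\|+g(1)<\frac{k-2}{k(k-1)^2}.
\end{equation}
The right side is at least $1/(2k(k-1))$, and $g(1)<\|g\|$ unless $g=0$. So
\eqref{eq:efcond} holds under the hypothesis of Theorem~\ref{thm:main}(c).

By convexity $g(t)/t$ is nondecreasing. Since $\|g\|<\infty$ it tends to $0$ as
$t\to0$, and we give it the value $0$ there. Let $g'$ be the right derivative.
For $t\in[0,1]$ define
\begin{align*}
  p(t)&=g(t)+(1-t)g'(t)\quad\text{for }t<1,\qquad p(1)=g(1),\\
  Y(t)&=(k-1)\left(g(1)+\frac{g(t)}t+\int_0^t\frac{g(s)}{s^2}\,ds\right),\\
  X(t)&=\frac{Y(t)-p(t)}{k-2},\qquad\qquad \bar X=\frac{Y(1)}{k-2}.
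\end{align*}
The number $p(t)$ is the value at $1$ of a tangent to $g$ at $t$. So $p$ is
nondecreasing, and
\begin{equation}\label{eq:order}
  -Y(1)\le-Y(t)\le0\le p(t)\le g(1)\le X(t)\le\bar X .
\end{equation}
The function $Y$ is continuous and nondecreasing. Its integral is
\begin{equation}\label{eq:Lambda}
  \Lambda(t):=\int_0^tY=(k-1)\,t\left(g(1)+\int_0^t\frac{g(s)}{s^2}\,ds\right)
  =tY(t)-(k-1)g(t).
\end{equation}
For $0\le a\le z$ let $w(a,z)=z\,g(1-a/z)$, with $w(0,0)=0$. As a function of
$z>0$ it has right derivative $p(1-a/z)$. It is therefore convex, with slopes in
$[0,g(1)]$.

A {\em contract} is an affine function $L(z)=yz+r$. It stands for a quantity
$y$ and a transfer $r$, which together are worth $L(z)$ to a player of value
$z$. Given bids $v\in[0,\infty)^k$, rank the players by increasing bid,
breaking ties by index. Let $a\le b$ be the two lowest bids. If $b>0$, put
$t=1-a/b$. The first player, the second player, and each of the others then
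receive, respectively,
\begin{align*}
  \ell_1(z)&=-(k-1)\,b\,g(t)-(z-b)Y(t),\\
  \ell_2(z)&=b\,g(t)+(z-b)p(t),\\
  \ell_3(z)&=b\,g(t)+(z-b)X(t).
\end{align*}
If $b=0$ they receive $\ell_1(z)=-Y(1)z$, $\ell_2(z)=0$ and
$\ell_3(z)=\bar Xz$. Denote the contract of player $i$ by
$L_i(z)=y_i(v)z+r_i(v)$. Multiplying all bids by $h>0$ leaves $y_i$ unchanged
and multiplies $r_i$ by $h$.

\begin{lemma}\label{lem:contracts}
  The contracts have the following properties.
  \begin{enumerate}
  \item[(i)] $\sum_iy_i=\sum_ir_i=0$, and $-Y(1)\le y_i\le\bar X$.
  \item[(ii)] $L_i(v_i)\ge w(\min_jv_j,v_i)\ge0$.
  \item[(iii)] $L_i(v_i)\ge L_j(v_i)$ for all $i$ and $j$.
  \item[(iv)] There is a function $U(z;v_{-i})$ of $z$ and the other players'
    bids such that $L_i(z)\le U(z;v_{-i})$ for all $z\ge0$, with equality at
    $z=v_i$. It is positively homogeneous of degree one in $(z,v_{-i})$, and
    $U(z;0)=\bar Xz$.
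  \end{enumerate}
\end{lemma}
\begin{proof}
  If $b=0$ then (i)--(iii) are immediate from~\eqref{eq:order}. In proving
  them we therefore assume $b>0$.

  (i) The function $\ell_1+\ell_2+(k-2)\ell_3$ has slope zero and vanishes at
  $b$. The bounds follow from~\eqref{eq:order}.

  (ii) By~\eqref{eq:Lambda}, $\ell_1(a)=b\Lambda(t)\ge0=w(a,a)$. Also
  $\ell_2(b)=\ell_3(b)=w(a,b)$. For $z\ge b$ we have $\ell_3(z)\ge w(a,z)$,
  because $X(t)\ge g(1)$ and the slopes of $w(a,\cdot)$ are at most $g(1)$.

  (iii) The slopes of $\ell_1,\ell_2,\ell_3$ are in nondecreasing order, and
  $\ell_3(b)=\ell_2(b)\ge0\ge\ell_1(b)$. This settles the claim for every player
  but the first, and shows that $\ell_3(a)\le\ell_2(a)$. The line $\ell_2$ is
  tangent to the convex function $w(a,\cdot)$ at $b$. Hence
  $\ell_2(a)\le w(a,a)=0\le\ell_1(a)$.

  (iv) Let $a'\le b'$ be the two lowest bids of the players other than $i$. Set
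  \[
    U(z;v_{-i})=
    \begin{cases}
      a'\Lambda(1-z/a')&0\le z<a',\\
      w(a',z)&a'\le z\le b',\\
      w(a',b')+(z-b')X(1-a'/b')&z>b',
    \end{cases}
  \]
  reading $X(1-a'/b')$ as $\bar X$ when $b'=0$. This function of $z$ is
  continuous and nonnegative. Each piece is convex, and the slopes of the three
  pieces lie in $(-\infty,0]$, $[0,g(1)]$ and $[g(1),\infty)$, respectively.

  Suppose that $b>0$. According as player $i$ is ranked first, second or later,
  $v_i$ lies in the closed interval of the first, second or third piece. In
  each case $L_i$ is a supporting line of that piece at $v_i$, and its slope is
  in the range just listed for that piece. So $L_i$ supports all of $U$ at
  $v_i$.

  Suppose that $b=0$. If player $i$ is ranked first or second then $v_i=a'=0$,
  and $L_i\le0\le U$ with equality at $0$. Otherwise $b'=0$ and $L_i=U$.
\end{proof}

\begin{mechanism}\label{mech:ef}
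  Choose densities $f_i=d\nu_i/d\bar\nu$ with values in $[0,1]$, and write
  $f=(f_1,\ldots,f_k)$. Put
  \[
    x_i(\omega)=\frac1k+y_i(f(\omega))+\int r_i(f)\,d\bar\nu ,
  \]
  and divide the cake by Lemma~\ref{lem:lottery}.
\end{mechanism}

\begin{proposition}\label{prop:ef}
  Under~\eqref{eq:efcond}, Mechanism~\ref{mech:ef} is well defined and truthful.
  In every outcome, $\nu_i(C_i)\ge\nu_i(C_j)$ and
  $\nu_i(C_i)\ge1/k+g(\Delta)$ for all $i$ and $j$.
\end{proposition}
\begin{proof}
  We refer to the parts of Lemma~\ref{lem:contracts}. By (i), $\sum_ix_i=1$. By
  (i) and (ii), $r_i(v)\ge-v_iy_i(v)\ge-v_i\bar X$, and so
  $\int r_i(f)\,d\bar\nu\ge-\bar X$. Thus
  \[
    x_i\ge\frac1k-Y(1)-\bar X
    =\frac1k-\frac{(k-1)^2}{k-2}\bigl(\|g\|+g(1)\bigr)>0,
  \]
  and Lemma~\ref{lem:lottery} applies. In every outcome
  \[
    \nu_i(C_j)=\frac1k+\int\bigl(y_j(f)f_i+r_j(f)\bigr)\,d\bar\nu .
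  \]
  Envy-freeness now follows from (iii). By (ii) and Jensen's inequality for the
  probability measure $\nu_i$,
  \[
    \nu_i(C_i)-\frac1k\ge\int g\left(1-\frac{\min_jf_j}{f_i}\right)d\nu_i
    \ge g\left(1-\int\min_jf_j\,d\bar\nu\right)=g(\Delta).
  \]

  It remains to prove truthfulness. The true measure $\mu$ of player $i$ need
  not be absolutely continuous with respect to $\bar\nu$. So let
  $\lambda=\mu+\bar\nu$, $h=d\bar\nu/d\lambda$ and $q=d\mu/d\lambda$. Her
  expected surplus is
  \[
    \int\bigl(y_i(f)\,q+h\,r_i(f)\bigr)\,d\lambda .
  \]
  Where $h>0$, the integrand is the value at $q$ of her contract for the bids
  $hf$. By (iv) it is at most $U(q;hf_{-i})$. Where $h=0$, it is at most
  $\bar Xq=U(q;0)$. Hence her expected surplus is at most
  \[
    \int U\left(\frac{d\mu}{d\lambda};
      \Bigl(\frac{d\nu_j}{d\lambda}\Bigr)_{j\ne i}\right)d\lambda .
  \]
  By homogeneity this integral is the same for every finite $\lambda$ that
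  dominates $\mu$ and the $\nu_j$ with $j\ne i$. In particular it does not
  depend on $\nu_i$. If $\nu_i=\mu$ we may take $\lambda=\bar\nu$, and the
  equality in (iv) shows that the bound is attained.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The function
$t/\log^2(e/t)$ is convex and has $\|g\|=2$, while $t/\log(e/t)$ has
$\|g\|=\infty$. This gives the examples in the introduction. For powers close
to linear, our bounds also agree on the leading constant when $k$ is large.

\begin{corollary}
  Let $k\ge3$ and $0<\eps\le1$. Let $c^*$ be the supremum of those $c$ for
  which a truthful mechanism can guarantee $c\,t^{1+\eps}$. Then
  \[
    \frac{k-2}{(k-1)(1+2\eps)}\ \le\ \frac{k(k-1)}\eps\,c^*\ \le\
    (1+\eps)\left(1+\frac1\eps\right)^\eps .
  \]
  So $c^*=\Theta(\eps/k^2)$ uniformly, and $c^*=(1+o(1))\,\eps/k^2$ as
  $\eps\to0$ and $k\to\infty$. The bounds hold whether the guarantee is
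  required surely or in expectation, and with or without envy-freeness.
\end{corollary}
\begin{proof}
  For $g(t)=c\,t^{1+\eps}$ we have $\|g\|+g(1)=c(1+2\eps)/\eps$, so the lower
  bound follows from Proposition~\ref{prop:ef}. The upper bound is
  Proposition~\ref{prop:necessary} with $\delta=\eps/(1+\eps)$.
\end{proof}

\subsubsection{Two players}
With two players there is nobody to cover a deficit. The deficit
$2\phi(t)-t\phi'(t)$ vanishes when $\phi$ is a multiple of $t^2$, and this
choice turns out to be optimal. The resulting mechanism is a quadratic-score
wager as in~\cite{Lambert,FWVP}, except that the event is chosen after seeing
both declarations.

\begin{mechanism}\label{mech:two}
  Choose $E$ with $\nu_1(E)-\nu_2(E)=d$. Put
  \[
    x_1=\tfrac12+\tfrac12\bigl(\one_E-\nu_2(E)\bigr)^2
        -\tfrac12\bigl(\one_E-\nu_1(E)\bigr)^2,\qquad x_2=1-x_1,
  \]
  and divide the cake by Lemma~\ref{lem:lottery}.
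\end{mechanism}

\begin{theorem}\label{thm:two}
  Let $k=2$. Mechanism~\ref{mech:two} is truthful, and
  $\nu_i(C_i)=(1+d^2)/2$ in every outcome. Conversely, let $0<\delta\le1$, and
  suppose that a truthful mechanism gives both players an expected value of at
  least $1/2+\gamma$ whenever $d=\delta$. Then $\gamma\le\delta^2/2$.
\end{theorem}
\begin{proof}
  Clearly $0\le x_1\le1$. For any probability measure $\mu$,
  \[
    \int x_1\,d\mu=\tfrac12+\tfrac12\bigl(\mu(E)-\nu_2(E)\bigr)^2
    -\tfrac12\bigl(\mu(E)-\nu_1(E)\bigr)^2\le\tfrac12+\tfrac12d(\mu,\nu_2)^2,
  \]
  with equality if $\nu_1=\mu$. The same holds with the players exchanged. This
  proves the first claim.

  For the converse, let $V_i(c;a,b)=\E[m_c(C_i)]-1/2$ when the declarations are
  $m_a$ and $m_b$. These functions are affine in $c$ with slopes in $[-1,1]$,
  and $V_1+V_2\le0$. Let $A(a,b)=V_1(a;a,b)$ and $B(a,b)=V_2(b;a,b)$. By
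  truthfulness,
  \[
    V_1(c;a,b)\le A(c,b)\qquad\text{and}\qquad V_2(c;a,b)\le B(a,c).
  \]
  Hence $A$ is $1$-Lipschitz in $a$, and $B$ is $1$-Lipschitz in $b$.

  Fix $n$. For $1\le l\le n$ and $0\le j\le n-l$, let $A^l_j$ and $B^l_j$ be the
  values of $A$ and $B$ at $(a,b)=((j+l)/n,\,j/n)$. Let $l<n$ and
  $0\le\theta\le l$, and put $c=a-\theta/n=b+(l-\theta)/n$. Extrapolating $V_1$
  to $c$ from $a$ and $a+1/n$, and $V_2$ from $b$ and $b-1/n$, we get
  \begin{align*}
    V_1(c;a,b)&\ge(1+\theta)A^l_j-\theta A^{l+1}_j,\\
    V_2(c;a,b)&\ge(1+l-\theta)B^l_j-(l-\theta)B^{l+1}_{j-1}.
  \end{align*}
  Here we must take $\theta=l$ if $j=0$ and $\theta=0$ if $j=n-l$, so that the
  undefined terms drop out. Since $V_1+V_2\le0$,
  \begin{equation}\label{eq:grid}
    (1+\theta)A^l_j+(1+l-\theta)B^l_j\le\theta A^{l+1}_j+(l-\theta)B^{l+1}_{j-1}.
  \end{equation}
  For $0<j<n-l$ take $\theta=l/2$ and multiply~\eqref{eq:grid} by $2$. For
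  $j=0$ and $j=n-l$ multiply it by $l+2$. The sum of these inequalities is
  \[
    (l+2)T_l\le l\,T_{l+1},\qquad\text{where}\quad
    T_l=\sum_{j=0}^{n-l}(A^l_j+B^l_j)+l\,(A^l_0+B^l_{n-l}).
  \]
  So $T_l/(l(l+1))$ is nondecreasing in $l$. As $A,B\le1/2$ we have
  $T_n\le n+1$, and therefore $T_l\le l(l+1)/n$.

  Now take $l=\lceil\delta n\rceil$. By the Lipschitz property, every $A^l_j$
  and every $B^l_j$ is at least $\gamma-1/n$. The coefficients in $T_l$ add up
  to $2(n+1)$, so
  \[
    \gamma-\frac1n\le\frac{l(l+1)}{2n(n+1)} .
  \]
  Letting $n\to\infty$ gives $\gamma\le\delta^2/2$.
\end{proof}

\section{Indivisible Goods}
Now let $\mathcal C$ be a finite set of at least two goods. The players have
nonnegative additive utilities, normalized to be probability measures on
$\mathcal C$. Let $\eta_i$ be the largest value that $\nu_i$ gives to a single
good. Our fractional partitions were defined and analyzed without using
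non-atomicity. So we need only replace Lemma~\ref{lem:lottery}, for which we
use the rounding of Shmoys and Tardos~\cite{ST}; see also Budish et
al.~\cite{BCKM}.

\begin{theorem}
  Let $k\ge3$ and let $g\ge0$ be nondecreasing with $\|g\|\le1/(16k(k-1))$, or
  let $k=2$ and $g(t)=t^2/2$. Then there is a truthful mechanism for
  indivisible goods that guarantees $g$ in expectation, and satisfies
  \[
    \nu_i(C_i)\ge\frac1k+g(d)-\eta_i
  \]
  in every outcome. Proposition~\ref{prop:necessary} and the converse part of
  Theorem~\ref{thm:two} also hold for indivisible goods.
\end{theorem}
\begin{proof}
  Take $x$ from Mechanism~\ref{mech:pairs} or Mechanism~\ref{mech:two}. For
  each player $i$, list the goods by decreasing $\nu_i$. Pour her fractions of
  them, in this order, into buckets of capacity one, so that only her last
  bucket may be partly filled. This defines a fractional matching between goods
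  and buckets. The bipartite matching polytope is integral, so this fractional
  matching is an average of matchings, each of which covers all the goods and
  all the full buckets. Draw one of them with the corresponding probability,
  and give each good to the owner of its bucket.

  Player $i$ gets each good with the probability prescribed by $x_i$. So
  truthfulness and the guarantee in expectation are preserved. The good that she
  gets from a full bucket is worth at least the fractional content of her next
  bucket. She therefore falls short of $\int x_i\,d\nu_i$ by at most the value
  of her first bucket, which is at most $\eta_i$.

  For the last claim, let $\alpha$ and $\beta$ be point masses on two different
  goods. The proofs are unchanged.
\end{proof}

In the model of~\cite{MT}, with $n$ goods whose utilities lie in
$\{1,\ldots,M\}$, the loss $\eta_i$ is at most $M/n$ for any number of players.

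\appendix
\section{Realizing a fractional partition exactly}\label{app:lottery}
We use the following consequence of Lyapunov's convexity
theorem~\cite{Lyapunov}. Given finitely many non-atomic finite measures, every
measurable set can be split into two measurable parts that have equal measure
under each of them.

\begin{proof}[Proof of Lemma~\ref{lem:lottery}]
  We construct a random partition that has the second property and satisfies
  $\P[\omega\in C_j]=x_j(\omega)$ for every $\omega$. The first property then
  follows from Fubini's theorem.

  Suppose first that the $x_j$ take finitely many values. Divide $\mathcal C$
  into finitely many cells on which they are all constant, and let $A$ be a
  cell. Split $A$ into two halves that are equal for every $\nu_i$, then split
  each half in the same way, and so on. Let $b_n(\omega)\in\{0,1\}$ record the
  half that contains $\omega$ at stage $n$, and let
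  $H=\sum_{n\ge1}2^{-n}b_n$. Whenever $\nu_i(A)>0$, the $b_n$ are independent
  fair bits under $\nu_i(\cdot\mid A)$, and so $H$ is uniform. Divide $[0,1)$
  into intervals $I_1,\ldots,I_k$ whose lengths are the values of
  $x_1,\ldots,x_k$ on $A$. Draw $\xi$ uniformly from $[0,1)$, and put
  $\omega\in A$ in $C_j$ when $H(\omega)+\xi\bmod1$ lies in $I_j$. Each
  $\omega\in A$ is in $C_j$ with probability $|I_j|$, and
  $\nu_i(C_j\cap A)=|I_j|\,\nu_i(A)$ for every $\xi$.

  Now suppose that $x_j\ge\eta>0$ for all $j$. We write $x$ as a countable
  average of finite-valued fractional partitions with the same integrals. Let
  $\nu=(\nu_1,\ldots,\nu_k)$, and let $W\subseteq\R^k$ be the span of the
  vectors $\nu(A)$, $A\in\mathfrak C$. It contains $\int u\,d\nu$ for every
  bounded measurable $u$. Choose sets $A_1,\ldots,A_s$ such that the $\nu(A_r)$
  form a basis of $W$. Let $R$ be the linear map on $W$ that sends $\nu(A_r)$
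  to $\one_{A_r}$. Then $Rv$ is a finite-valued function with
  $\int Rv\,d\nu=v$, and $\|Rv\|_\infty\le K\|v\|_\infty$ for some constant $K$.

  Let $\eps=\eta/(k(1+K))$. For $j<k$ use the binary expansion of the
  fractional part of $x_j/\eps$ to write
  \[
    x_j=\sum_{n\ge1}2^{-n}z_{j,n},\qquad
    z_{j,n}=\eps\lfloor x_j/\eps\rfloor+\eps\,b_{j,n},
  \]
  with measurable $b_{j,n}:\mathcal C\to\{0,1\}$. Define
  \[
    x_{j,n}=z_{j,n}+R\left(\int(x_j-z_{j,n})\,d\nu\right)\quad(j<k),\qquad
    x_{k,n}=1-\sum_{j<k}x_{j,n}.
  \]
  These functions take finitely many values. For all $j$ they satisfy
  $\int x_{j,n}\,d\nu=\int x_j\,d\nu$ and $\sum_n2^{-n}x_{j,n}=x_j$. Since
  $|z_{j,n}-x_j|\le\eps$, we have $|x_{j,n}-x_j|\le k(1+K)\eps=\eta$, and so
  $x_{j,n}\ge0$. Choose $n$ with probability $2^{-n}$ and apply the first case
  to $x_{1,n},\ldots,x_{k,n}$.
\end{proof}

\end{document}
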